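\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OB}{\mathcal{O}(\mathbb{B})}
\newcommand{\cantor}{\{0,1\}^{\N}}
\newcommand{\res}[1]{{\upharpoonright}_{#1}}

\title{On simulating a program from a bound on its size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

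\begin{abstract}
Hoyrup and Rojas showed that, for semideciding a property of a computable object, a program is worth no more than the object together with a bound on its Kolmogorov complexity. For which other tasks is this true? We prove that such a bound lets one answer any finite list of arithmetical questions as a single program for the object would, each question keeping its logical complexity. The equivalence also holds at every transfinite level of the difference hierarchy when ordinals are given in Cantor normal form. It holds for all notations of an ordinal exactly when the ordinal is below $\omega^2$. Finally, we determine the oracles to which the theorem on semidecidability relativizes, and we separate the two models for functions from Cantor space to the open subsets of Baire space.
\end{abstract}

\section{Introduction}

A computable infinite object can be handed to a machine in two ways. In the \defin{Type-2 model} the machine reads a description of the object, symbol by symbol \cite{Wei00}. In the \defin{Markov model} it receives a program that prints such a description. Programs do not help to semidecide properties of partial computable functions \cite{MS55,Sha56}, nor to decide properties of total ones \cite{KLS57,Cei62}. Friedberg \cite{Fri58} found that they do help to semidecide properties of total functions.

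Hoyrup and Rojas \cite{HR14} explained this advantage by means of the \defin{K-model}, in which the machine receives a description of the object and an upper bound on its Kolmogorov complexity. Their main theorem says that, on every effective topological space, the Markov model and the K-model have the same semidecidable sets. They extended it to the finite levels of the difference hierarchy and, under an assumption on the space, to $\Sigma^0_2$ sets. This complements older work on the index sets of c.e.\ sets by Grassin \cite{Gra74}, Hay \cite{Hay75} and Selivanov \cite{Sel84}. The two models are nevertheless different, because a program cannot be recovered in the K-model. That recovery problem is studied in \cite{FW79,HR14,Bra23}.

\begin{center}
\emph{For which tasks can a program be replaced by a bound on its size?}
\end{center}

The equivalences in \cite{HR14} concern properties of the object, on which all its programs agree. Our main result has no such restriction: it applies to arbitrary arithmetical properties of programs.

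\medskip
\noindent\textbf{Theorem A.} \emph{Fix finitely many questions about programs, the $i$-th being $\Sigma^0_{n_i}$. There are questions in the K-model, the $i$-th again being $\Sigma^0_{n_i}$, whose answers on any input describing $x$ are the answers given by \textbf{one and the same program for $x$}.}
\medskip

It follows that the two models agree, on every effective topological space, at all levels of Selivanov's fine hierarchy of arithmetical sets \cite{Sel95,Sel19}. They also agree on multi-valued problems with finitely many possible answers. The full statement, Theorem \ref{thm_main}, allows one more question, answered with transfinitely many mind changes. Hoyrup and Rojas asked at which infinite levels of the difference hierarchy their equivalence holds, starting with $\omega$. The answer depends on how ordinals are written.

\medskip
\noindent\textbf{Theorem B.} \emph{For every computable ordinal $\alpha$, presented in Cantor normal form, the two models agree at level $\alpha$ of the difference hierarchy on all effective topological spaces. This is true of every notation of $\alpha$ if and only if $\alpha<\omega^2$.}
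\medskip

They also asked whether some oracle separates the two notions of semidecidability on Cantor space, and whether the models can be separated by a function from Cantor space to the space $\OB$ of open subsets of Baire space. These questions have opposite answers.

\medskip
\noindent\textbf{Theorem C.} \emph{Relative to an oracle $Z$, the two notions of semidecidability agree on all effective topological spaces if and only if $Z$ does not compute $\emptyset'$. On Cantor space they agree for every $Z$. However, some Markov-computable function from Cantor space to $\OB$ is not K-computable.}
\medskip

To our knowledge these three questions had remained open. Table \ref{tab} gathers the results.

\begin{table}[ht]
\caption{The Markov model compared with the K-model.}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Task & Comparison & Reference\\ \hline
$n$-c.e.\ sets, $n$ finite & Markov $\equiv$ K & \cite{HR14}\\ \hline
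Fine hierarchy, finite multi-valued problems & Markov $\equiv$ K & Corollary \ref{cor_tasks}\\ \hline
$\alpha$-c.e.\ sets, Cantor normal form & Markov $\equiv$ K & Corollary \ref{cor_tasks}\\ \hline
$\alpha$-c.e.\ sets, some notation of each $\alpha\geq\omega^2$ & Markov $>$ K & Theorem \ref{thm_notation}\\ \hline
$Z$-semidecidable sets, $Z\not\geq_T\emptyset'$ & Markov $\equiv$ K & Theorem \ref{thm_oracle}\\ \hline
Functions from Cantor space to $\OB$ & Markov $>$ K & Theorem \ref{thm_OB}\\ \hline
\end{tabular}
\end{center}
\end{table}

Section \ref{sec_back} fixes the definitions. Section \ref{sec_main} proves Theorem A and the positive part of Theorem B. Section \ref{sec_neg} proves the rest of Theorem B, and Theorem C. Section \ref{sec_future} lists what is left open.

\section{Background}\label{sec_back}

\subsection{Notations and basic definitions}

We write $W_e$ for the $e$-th c.e.\ set, $W_e[s]$ for its finite part enumerated by stage $s$, and $\emptyset'$ for the halting set. Baire space is $\BB=\N^\N$. The prefix relation is $\preceq$, the prefix of $x$ of length $n$ is $x\res{n}$, and $[u]$ is the set of infinite extensions of $u$. We use the Recursion Theorem with parameters, and Post's theorem: a subset of $\N\times\BB$ is $\Sigma^0_{n+1}$ if and only if membership of $(k,p)$ is semidecidable, uniformly, from the jump $p^{(n)}$. See \cite{Rog87}.

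\subsection{Effective topological spaces}

An effective topological space $\X$ is a $T_0$ space with a numbered basis $(\mathcal B_i)$ in which each $\mathcal B_i\cap\mathcal B_j$ is, uniformly, a c.e.\ union of basic sets. We identify a point $x$ with $\{i:x\in\mathcal B_i\}$. The set $X_c$ of computable points is then a family of c.e.\ sets, and nothing else about $\X$ will be used.

A \defin{Markov-name}, or index, of a c.e.\ set $x$ is a number $e$ with $W_e=x$. A \defin{Type-2-name} is a sequence $p\in\BB$ with $x=\{p(n)-1:p(n)>0\}$. A \defin{K-name} is a pair $(k,p)$ where $p$ is a Type-2-name of $x$ and $x$ has an index at most $k$. Such a $k$ is effectively interchangeable with a bound on the Kolmogorov complexity of $x$. Every $e$ yields a K-name $(e,p_e)$ of $W_e$, with $p_e$ uniformly computable.

A task is performed in one of the models if it is performed correctly on all names of points of $X_c$. For instance, $A\subseteq X_c$ is K-$\Sigma^0_n$ if some $\Sigma^0_n$ subset of $\N\times\BB$ contains all K-names of points of $A$ and no K-name of a point of $X_c\setminus A$.

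\subsection{Ordinal mind changes}

Let $L$ be a computable well-order and $\infty$ a new largest element. An \defin{$L$-approximation} is a sequence of pairs $(v_s,r_s)\in\N\times(L\cup\{\infty\})$, each made of a \emph{guess} and a \emph{counter}, such that
\[
(v_0,r_0)=(0,\infty),\qquad r_{s+1}\leq r_s,\qquad v_{s+1}\neq v_s\implies r_{s+1}<r_s.
\]
Such a sequence is eventually constant. A function on $\N$ or $\N\times\BB$ is \defin{$L$-c.e.}\ if a machine produces, from each argument, an $L$-approximation whose final guess is the value of the function. Sets are identified with their characteristic functions.

We call $L$ a \defin{notation} if its successor function and its set of limit points are computable. Up to computable isomorphism these are the orders given by Kleene's notations. For them the $L$-c.e.\ sets form the $\Sigma$-levels of the difference hierarchy, which depend on the notation from $\omega^2$ onwards \cite{Ers68}.

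\begin{definition}
A computable well-order is \defin{additive} if it is a finite concatenation of intervals, called \defin{pieces}, such that each piece $B$ carries a computable operation $\oplus:B\times B\to B$ that is strictly increasing in each argument.
\end{definition}

\begin{example}\label{ex_additive}
Every computable ordinal $\omega^{\gamma_1}+\dots+\omega^{\gamma_n}$ has an additive notation. Present each $\omega^{\gamma}$ by the finite non-increasing sequences from a computable well-order of type $\gamma$, ordered lexicographically, and let $\oplus$ merge two sequences. This is the natural sum. For the same reason, every well-order with a computable Cantor normal form is additive; these are the \emph{canonical} orders of Downey and Greenberg \cite{DG20}. Every notation of an ordinal below $\omega^2$ is additive too, being a finite concatenation of singletons and of intervals computably isomorphic to $\N$.
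\end{example}

\section{Main results}\label{sec_main}

Suppose that we know $x$ and $k$. One of the programs $0,\dots,k$ enumerates $x$, but we cannot tell which. As in \cite[Lemma 3.1 and Theorem 3.3]{HR14}, we build auxiliary programs that watch the answers given about themselves and decide accordingly which of $0,\dots,k$ to copy. The difficulty is that different auxiliary programs may receive different answers. We build one program for \emph{every} way of reacting to the answers, and we commit to an answer only when the programs that have received it still exhibit every possible future reaction.

\subsection{Simulating a program}

\begin{theorem}\label{thm_main}
Let $L$ be additive, let $v:\N\to\N$ be $L$-c.e.\ with finite range, and let $P_i\subseteq\N$ be $\Sigma^0_{n_i}$, $n_i\geq1$, for $i$ in a finite set $I$. There are an $L$-c.e.\ function $V$ on $\N\times\BB$ and $\Sigma^0_{n_i}$ sets $S_i\subseteq\N\times\BB$ with the following property. For every K-name $(k,p)$ of a c.e.\ set $x$, there is an index $e$ of $x$ such that
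\[
V(k,p)=v(e)\qquad\text{and}\qquad (k,p)\in S_i\iff e\in P_i\quad\text{for all }i\in I.
\]
\end{theorem}

We first set up the construction and prove two lemmas.

\medskip\noindent\textbf{The state of a program.}
Let $J$ consist of $0$ and the values of $v$. Let $(v_s(e),r_s(e))$ be a computable $L$-approximation of $v(e)$. By ignoring other guesses, we may assume that $v_s(e)\in J$. Let $I_1$ and $I_2$ be the sets of labels $i$ with $n_i=1$ and $n_i=2$. For each piece $B$ of $L$ and each $j\in J$, add to $I_1$ a label $(B,j)$ for a new c.e.\ set, which $e$ enters at the first stage $s$ such that $r_s(e)\in B$ and $v_s(e)=j$.

Let $\tau_s(e)$ list the labels $i\in I_1$ such that $e$ has entered $P_i$ by stage $s$, in order of entry, with ties broken in a fixed way. We take $\tau_0(e)$ empty, and write $\tau(e)$ for the final list. For a list $\tau$, let $B(\tau)$ be the lowest piece mentioned in $\tau$, or $\{\infty\}$ if there is none. Thus $r_s(e)\in B(\tau_s(e))$.

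For $i\in I_2$, the search for a least $\Sigma^0_2$ witness gives a computable $w_i(e,s)$, non-decreasing in $s$, which is bounded in $s$ exactly when $e\in P_i$. Let $\pi_s(e)$ list all of $I_2$ by increasing $w_i(e,s)$, again with ties broken in a fixed way. Then there is a list $\rho(e)$ of the set $\{i\in I_2:e\in P_i\}$ such that
\begin{equation}\label{eq_rho}
\rho(e)\preceq\pi_s(e)\quad\text{for all large }s.
\end{equation}

Regard $I_1$, $J$ and $I_2$ as disjoint alphabets. Let $\Lambda$ be the set of words $\tau j\pi$, where $\tau$ is a repetition-free list from $I_1$, $j\in J$, and $\pi$ is an ordering of $I_2$. These words are the leaves of the finite tree of their prefixes. For a node $t$, let $\Lambda(t)$ be the set of leaves extending $t$. At stage $s$, the program $e$ sits at the leaf
\[
\lambda_s(e)=\tau_s(e)\,v_s(e)\,\pi_s(e).
\]

\noindent\textbf{Strategies.}
Given $k$, a \defin{strategy} is a function $g:\Lambda\to\{0,\dots,k\}$. The Recursion Theorem provides an index $e_g$, computable from $k$ and $g$, such that $W_{e_g}=\bigcup_sE_g[s]$, where
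\[
E_g[0]=\emptyset,\qquad E_g[s+1]=E_g[s]\cup W_{g(\lambda_s(e_g))}[s].
\]
Let $F\subseteq\{0,\dots,k\}$ be non-empty. A set $G$ of strategies \defin{covers} the node $t$ \defin{over} $F$ if every function $\Lambda(t)\to F$ is the restriction of a member of $G$. In particular $G$ is then non-empty. We omit $F$ when it is $\{0,\dots,k\}$. The first lemma is the diagonal argument behind K\"onig's inequality for cardinals.

\begin{lemma}\label{lem_cover}
Suppose that $t$ is not a leaf, that $G$ covers $t$ over $F$, and that $G\subseteq\bigcup_{t'}G_{t'}$, where $t'$ ranges over the children of $t$. Then some $G_{t'}$ covers $t'$ over $F$.
\end{lemma}
\begin{proof}
Otherwise choose, for each $t'$, a function $\Lambda(t')\to F$ with no extension in $G_{t'}$. The sets $\Lambda(t')$ partition $\Lambda(t)$, so these functions have a common extension in $G$. It belongs to no $G_{t'}$, a contradiction.
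\end{proof}

Let $p$ be a name of $x$, and let $x[n]$ be the set listed by $p\res{n}$. Let $s_g(n)$ be the largest $s\leq n$ such that $E_g[s]\subseteq x[n]$. It is computable from the input and non-decreasing in $n$. The \defin{visible} list, guess and counter of $g$ at time $n$ are $\tau_s(e_g)$, $v_s(e_g)$ and $r_s(e_g)$ for $s=s_g(n)$. All three are eventually constant.

\begin{lemma}\label{lem_true}
Suppose that the final visible list and guess of $g$ are $\tau$ and $j$, and that all values of $g$ on $\Lambda(\tau j)$ are indices of $x$. Then $W_{e_g}=x$, $\tau(e_g)=\tau$ and $v(e_g)=j$.
\end{lemma}
\begin{proof}
Suppose that $s_g(n)$ has a final value $s$. Then $E_g[s]\subseteq x$ and $\lambda_s(e_g)\in\Lambda(\tau j)$, so $E_g[s+1]$ is a finite subset of $x$. This gives $s_g(n)>s$ for large $n$, which is absurd. Hence $s_g(n)\to\infty$. It follows that $W_{e_g}\subseteq x$, $\tau(e_g)=\tau$ and $v(e_g)=j$. From some stage on, $e_g$ copies only from finitely many indices of $x$, so it enumerates all of $x$.
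\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We answer the questions in order of increasing complexity.

\medskip\noindent\emph{Step 1: the function $V$ and the $\Sigma^0_1$ sets.}
On input $(k,p)$ we maintain a list $\tau$ and a set $G$ of strategies, such that $G$ covers $\tau$ and the visible list of every member of $G$ extends $\tau$. Initially $\tau$ is empty and $G$ contains all strategies. At time $n$, define for the children $\tau i$ ($i\in I_1$) and $\tau j$ ($j\in J$) of $\tau$ the sets
\begin{align*}
G_{\tau i}&=\{g\in G:\text{the visible list of $g$ extends }\tau i\},\\
G_{\tau j}&=\{g\in G:\text{the visible list of $g$ is $\tau$ and its visible guess is }j\}.
\end{align*}
As long as some $G_{\tau i}$ covers $\tau i$, replace $(\tau,G)$ by $(\tau i,G_{\tau i})$ for the first such $i$, and recompute these sets. When this stops, Lemma \ref{lem_cover} shows that some $G_{\tau j}$ covers $\tau j$. Our guess $V_n$ is the least such $j$. Note that at time $0$ the list $\tau$ stays empty and $V_0=0$.

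We attach to $V_n$ a counter in $B(\tau)$. When $B(\tau)$ changes it moves down, and the counter drops strictly. So it suffices to treat a period during which $B(\tau)$ is a fixed $B$.

If $B$ is a singleton, we use its element as the counter, and must check that the guess does not change. The guess $V_n$ is the visible guess of a strategy with visible list $\tau$. If $B=\{\infty\}$, it is therefore $0$. Otherwise $(B,V_n)$ is the only label of $\tau$ that mentions $B$, because a program cannot change its guess without changing its counter. As $\tau$ only grows, $V_n$ is constant during the period.

If $B$ is not a singleton, let $b_0<b_1$ be its two least elements, and let $\bot$ be a new element below $B$. The map sending $\bot$ to $b_0\oplus b_0$ and $b$ to $b\oplus b_1$ embeds $\{\bot\}\cup B$ in $B$. In particular $B$ is infinite. Let $G^*$ be the set $G$ at the first guess of the period. At time $n$, form the tuple consisting of:
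\begin{itemize}
\item the number of labels of $I_1$ missing from $\tau$;
\item for each $g\in G^*$, the number of labels of $I_1$ missing from its visible list;
\item for each $g\in G^*$, its visible counter, replaced by $\bot$ if it lies below $B$.
\end{itemize}
None of these counters lies above $B$, and no coordinate increases with time. If the tuple is unchanged from one time to the next, then so are $\tau$, $G$ and the visible lists of the members of $G$. Members with visible list $\tau$ have their visible counters in $B$, so their visible guesses are unchanged as well. Hence our guess is unchanged. Now embed the range of each coordinate in $B$, and combine the images with $\oplus$ in a fixed order. The result is a non-increasing counter in $B$ which drops whenever the tuple changes, as required.

Thus $V=\lim_nV_n$ is $L$-c.e. For $i\in I_1$, let $S_i$ be the set of inputs on which $i$ is eventually appended to $\tau$. It is $\Sigma^0_1$.

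\medskip\noindent\emph{Step 2: the $\Sigma^0_2$ sets.}
From now on $\tau$ and $j=V(k,p)$ denote the final values in Step 1. They are computable from $k$ and $p'$. Let $F=\{b\leq k:W_b=x\}$, which is non-empty when $(k,p)$ is a K-name. For a repetition-free list $\rho$ from $I_2$, let $H_\rho$ be the set of strategies $g$ such that
\begin{enumerate}
\item[(a)] $e_g\in P_i$ for every $i$ in $\rho$, and
\item[(b)] for some $s$, one has $E_g[s]\subseteq x$ and $\lambda_{s'}(e_g)\in\Lambda(\tau j\rho)$ for all $s'\geq s$.
\end{enumerate}
By \eqref{eq_rho}, such a $g$ satisfies $\rho\preceq\rho(e_g)$. It also satisfies $\tau(e_g)=\tau$ and $v(e_g)=j$.

Call $\rho$ \emph{good} if $H_\rho$ covers $\tau j\rho$ over $F$. This says that each function $\Lambda(\tau j\rho)\to\{0,\dots,k\}$ either takes a value $b$ with $W_b\neq x$, or has an extension in $H_\rho$. Both alternatives are $\Sigma^0_2$ and there are finitely many functions, so the good lists can be enumerated from $k$ and $p'$. The empty list is good, by Lemma \ref{lem_true} and because the final set $G_{\tau j}$ covers $\tau j$.

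Using $p'$, start from the empty list, and move from $\rho$ to $\rho i$ as soon as some $\rho i$ is found to be good. For $i\in I_2$, let $S_i$ be the set of inputs on which $i$ is eventually appended. It is $\Sigma^0_2$.

Let $\rho$ be the last list reached. We claim that some $e$ satisfies
\begin{equation}\label{eq_witness}
W_e=x,\qquad\tau(e)=\tau,\qquad v(e)=j,\qquad\rho(e)=\rho.
\end{equation}
Let $H$ be the set of $g\in H_\rho$ that map $\Lambda(\tau j\rho)$ into $F$. It covers $\tau j\rho$ over $F$. By (b), each $g\in H$ has $W_{e_g}=x$. If the claim fails, then for each $g\in H$ there is $i$ with $\rho i\preceq\rho(e_g)$; in particular $\tau j\rho$ is not a leaf. Since $E_g[s]\subseteq x$ for all $s$, \eqref{eq_rho} gives $g\in H_{\rho i}$. By Lemma \ref{lem_cover} some $\rho i$ is good, contrary to the choice of $\rho$.

\medskip\noindent\emph{Step 3: the remaining sets.}
From $k$ and $p''$ we can compute $\tau$, $j$, $\rho$, and search for the least $e$ satisfying \eqref{eq_witness}. For $n_i\geq3$, let $S_i$ be the set of inputs on which this search returns a member of $P_i$. It is $\Sigma^0_{n_i}$. On a K-name the search succeeds, and the index it returns has all the required properties.
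\end{proof}

\begin{remark}
Both finiteness assumptions are needed. With $v(e)=e$, or with the infinitely many sets $P_i=\{i\}$, the conclusion would let us compute an index from a K-name in the limit. This is impossible by \cite[Proposition 3.2]{HR14}.
\end{remark}

\subsection{Equivalence of the two models across the hierarchies}

\begin{corollary}\label{cor_tasks}
On any effective topological space, each of the following tasks can be performed in the Markov model if and only if it can be performed in the K-model.
\begin{enumerate}
\item Giving an $L$-approximation of a set, or of a function with finite range, where $L$ is additive.
\item Expressing a set as a prescribed Boolean combination of sets of prescribed classes $\Sigma^0_{n_1},\dots,\Sigma^0_{n_m}$.
\item Computing some element of $R(x)$, where $R$ assigns to each $x\in X_c$ a subset of a fixed finite set. The answer may depend on the name.
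\end{enumerate}
\end{corollary}
\begin{proof}
To pass from the K-model to the Markov model, compose with $e\mapsto(e,p_e)$. Conversely, a solution in the Markov model is correct on every index of $x$, hence on the one provided by Theorem \ref{thm_main}. This proves the first two items. For the third, let $P_i$ be the set of numbers on which the Markov algorithm answers $i$. A K-name of $x$ lies in exactly one of the effective open sets $S_i$, and the corresponding $i$ belongs to $R(x)$.
\end{proof}

The first item and Example \ref{ex_additive} give the positive part of Theorem B. The $\Pi$- and $\Delta$-levels follow by complementation. The second item covers the fine hierarchy, whose levels are described by Boolean combinations of this kind \cite{Sel95}.

\begin{remark}
As in \cite[Theorem 3.3]{HR14}, the first item can be read in terms of open subsets of $\X$. Let $\mathcal U^k_{j,r}$ be the set of points having a name on which the machine, given $k$, outputs the pair $(j,r)$ at some time. These sets are uniformly effectively open. Let $x$ have an index at most $k$, and choose $(j,r)$ with $x\in\mathcal U^k_{j,r}$ and $r$ least. On a name witnessing this, the counter never drops below $r$, so $j$ is the value at $x$.
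\end{remark}

The difference hierarchies over the higher classes are much simpler, and need no assumption on $L$. Say that a set is \emph{$L$-c.e.\ over $\Sigma^0_{n+1}$} if its $L$-approximation is computed from the $n$-th jump of the name. For a Markov-name this jump is $\emptyset^{(n)}$.

\begin{proposition}
Let $n\geq1$ and let $L$ be any computable well-order. The two models have the same sets that are $L$-c.e.\ over $\Sigma^0_{n+1}$.
\end{proposition}
\begin{proof}
One direction is again composition with $e\mapsto(e,p_e)$. For the other, let $(v_s,r_s)$ be the approximation on indices. From $p'$ we enumerate the $b\leq k$ with $W_b\neq x$. Let $F_s$ be the set of those $b\leq k$ not enumerated by stage $s$. Change the guess at stage $s$ if it differs from $v_s(b)$ for every $b\in F_s$, and then set the counter to $\max_{b\in F_s}r_s(b)$. Every member of $F_s$ has changed its guess since our previous change (or since the start), so the counter drops. Eventually $F_s$ consists of indices of $x$ that have reached their final guess, and our guess is then correct.
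\end{proof}

\section{Where the equivalence stops}\label{sec_neg}

On Cantor space we use the usual equivalent names: a sequence is its own Type-2-name, and an index is a program that prints it. Let $\sigma_e[s]$ be the string printed by $e$ at stage $s$. We arrange that $|\sigma_e[s]|\leq s$, and that $\sigma_e[s]$ is empty for $e\geq s$.

Our two counterexamples treat different machines in different \defin{cones} $[1^c0]$. A program is \emph{in cone $c$} once its string extends $1^c0$. Cone $c$ contains $z_c=1^c0^\omega$, and the construction may select one more computable sequence $y_c$ in it. By the Recursion Theorem, applied to a program for $(c,n)\mapsto y_c(n)$, the construction can use a computable sequence $(k_c)$ such that $z_c$, and $y_c$ if it is selected, have indices at most $k_c$.

\subsection{Ordinal notations}

\begin{theorem}\label{thm_notation}
Every computable ordinal $\alpha\geq\omega^2$ has a notation $L$ for which some set $A\subseteq\cantor_c$ is Markov-$L$-c.e.\ but not K-$L$-c.e.
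\end{theorem}

We make programs contradict a K-machine by imitating its run. Finitely many programs have to choose their counters before the machine does, which leaves the machine with more room than they have. We then lengthen the order, and branch off at a place where all those programs that could still follow the branch are lagging far behind.

\begin{proof}
\emph{The order.} Using Cantor normal form, write $\alpha=\eta+\omega^\gamma+\theta$ with $\gamma\geq2$, $\theta<\omega^2$, and $\eta$ zero or a limit. Fix notations $L_0$, $C$, $L_1$ of $\eta$, $\omega^\gamma$, $\theta$. Take a computable increasing cofinal sequence of limit points of $C$, and let $C_s$ be the initial segment below the $s$-th one. We may assume that $L_1\cup\{\infty\}$ embeds computably in $C_0$.

The order $L$ consists of $L_0$, then a \emph{middle} made of \emph{blocks}, then $L_1$. A block created at stage $s$ is a copy of $C_s$. At stage $c$ we create a block $\delta_c$ above all existing blocks. At most once afterwards, we insert finitely many blocks immediately below $\delta_c$. A block gains new predecessors only through those $\delta_c$ created no later than itself, so the blocks are ordered like $\omega$. Their types are limit ordinals cofinal in $\omega^\gamma$, so the middle has type $\omega^\gamma$ and $L$ is a notation of $\alpha$.

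List all machines $M_j$ that output guess--counter pairs on input $(k,x)$, starting from $(0,\infty)$. Number the blocks in order of creation. By slowing the machines down and repeating pairs, we ensure that the $n$-th pair is a total computable function of $k$ and $x\res{n}$, and mentions only blocks numbered below $n$. At stage $n$ we can thus check whether the run obeys the rules of an $L$-approximation so far. At the first violation we \emph{freeze} the run, that is, we treat it as repeating its last legal pair forever.

At stage $s$, after creating $\delta_s$, give cone $s$ to the least $j$ that owns no cone. A cone $c<s$ owned by $j$ is \emph{ready} if it has not been activated and the $s$-th counter of $M_j$ on $(k_c,z_c)$ lies in the middle. If there are ready cones, \emph{activate} the one with the least owner $j$, as described below, and make all $j'>j$ lose their cones. By induction, each $j$ eventually owns a cone forever.

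\medskip\noindent\emph{The approximations.} A program outputs $(0,\infty)$ until it is in a cone. Fix a cone $c$, originally given to $j$. Write $z=z_c$, and let $(u_n,r_n)$ be the run of $M_j$ on $(k_c,z)$. The programs in this cone go through up to three phases, whether or not $j$ still owns it.

\smallskip\noindent\emph{Phase 1: before activation.} Let $\iota$ be a computable order embedding that fixes $L_0$ and sends $L_1\cup\{\infty\}$ into $\delta_c$. At stage $s$, each program in the cone outputs $(1-u_n,\iota(r_n))$, where $n\leq s$ is largest such that $r_n$ is not in the middle.

\smallskip\noindent\emph{Phase 2: activation, at stage $t$.} Call a program \emph{early} if it was in the cone before stage $t$. There are at most $t$ early programs, and their counters lie in $\delta_c$. Let $D$ be the number of existing blocks and put $m=(t+1)D+1$. Insert blocks $p_1>\dots>p_m$ immediately below $\delta_c$. Then let $q_1>q_2>\cdots$ list the existing blocks from that of $r_t$ downwards. There are at most $m+D$ of them. Runs on extensions of $z\res{t}$ are from now on also frozen if they move to a block outside this list.

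Define the \emph{level} of a counter by $\ell(r)=i$ for $r\in q_i$, and $\ell(r)=m+D+1$ for $r\in L_0$. Each $q_i$ is a copy of an initial segment of $C_t$, and each $p_i$ is a copy of $C_t$. So we have two computable order embeddings:
\[
f_0\text{ sends $q_i$ into $p_i$ for }i\leq m;\qquad
f_1\text{ sends $q_i$ into $p_{i-D}$ for $i>D$, and fixes }L_0.
\]
Let $n^*$ be the least $n>t$ with $\ell(r_n)>m$, or $\infty$ if there is none. The \emph{position} of a string $\sigma$ is the largest $n$ such that $t\leq n<n^*$ and $z\res{n+1}\preceq\sigma$, or $t$ if there is none. From stage $t$ on, a program in the cone whose string has position $n$ guesses $1-u_n$. Its counter is $f_0(r_n)$ if it is early, and $r_n$ otherwise.

\smallskip\noindent\emph{Phase 3: branching, at stage $n^*$ if it is finite.} Let $S$ consist of $1$ and the levels $\ell(r_n)$, where $n$ ranges over the positions of the early programs at stage $n^*-1$. Let $i$ be the least element of $S$ with $S\cap(i,i+D]=\emptyset$. Since $|S|\leq t+1$, we have $i\leq1+tD$, so $i+D\leq m$. Let $n_0>t$ be least with $\ell(r_{n_0})>i+D$. Then $n_0\leq n^*$. Put $w=(z\res{n_0})1$, select $y_c=w0^\omega$, and let $(u'_n,r'_n)$ be the run of $M_j$ on $(k_c,y_c)$. At each stage $s\geq n^*$, a program in the cone acts as follows.
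\begin{itemize}
\item If its string is incompatible with $w$, it follows the rule of Phase 2.
\item If its string is a proper prefix of $w$, it repeats its last output.
\item If its string extends $w$, it guesses $1-u'_s$. Its counter is $f_1(r'_s)$ if it is early, and $r'_s$ otherwise.
\end{itemize}

\noindent\emph{Verification.} Under each rule, a program follows a subsequence of a run through an order embedding. Its counter drops strictly when it first follows a rule, and when it passes from Phase 1 to Phase 2. It remains to check a passage from Phase 2 to the last rule. The program's string at stage $n^*-1$ was compatible with $w$, so its position $n$ was less than $n_0$. If it is not early, it simply continues along the run on $y_c$, which agrees with the run on $z$ up to time $n_0$. If it is early, then $\ell(r_n)\in S$ and $\ell(r_n)\leq i+D$, so $\ell(r_n)\leq i$. Its old counter therefore lies in $p_i$ or above. As $\ell(r'_s)>i+D$, its new counter is defined and lies below $p_i$.

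Thus every program receives an $L$-approximation. If the program prints an infinite sequence, the final guess depends only on that sequence. This defines a Markov-$L$-c.e.\ set $A$.

Suppose that $M_j$ gives an $L$-approximation of $A$ on K-names, with guesses in $\{0,1\}$ (other guesses can be ignored throughout). Let $c$ be the cone that $j$ owns forever. If $c$ is never activated, then no $r_n$ with $n>c$ is in the middle, so $A(z_c)=1-\lim u_n$. If $c$ is activated at stage $t$, then every later insertion is made immediately below some $\delta_{c'}$ with $c'>t$, hence above $q_1$. So neither run is frozen. If $n^*=\infty$ we again have $A(z_c)=1-\lim u_n$, and otherwise $A(y_c)=1-\lim u'_n$. In each case $M_j$ is wrong on a K-name.
\end{proof}

This completes the proof of Theorem B.

\subsection{Relativization}

As in \cite{HR14}, the machines may now query an oracle $Z$, while names keep their unrelativized meaning. A program cannot watch a $Z$-computation, so the Recursion Theorem no longer applies. We return instead to the reduction from the halting problem found in the classical proof of the Rice--Shapiro theorem.

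\begin{theorem}\label{thm_oracle}
Markov-semidecidability and K-semidecidability relative to $Z$ coincide on all effective topological spaces if and only if $Z\not\geq_T\emptyset'$. On Cantor space they coincide for every $Z$.
\end{theorem}
\begin{proof}
Suppose that $Z\not\geq_T\emptyset'$. Let $P$ be $Z$-c.e., with $e\in P\iff W_e\in A$ whenever $W_e\in X_c$. Take a computable $e(n,a,b)$ such that
\[
W_{e(n,a,b)}=\begin{cases}W_a&\text{if }n\notin\emptyset',\\
W_a[t]\cup W_b&\text{if $n$ enters $\emptyset'$ at stage }t.\end{cases}
\]
Given a K-name $(k,p)$ of $x\in X_c$, search for $n,t,a$ such that $n$ enters $\emptyset'$ at stage $t$, $W_a[t]\subseteq x$, and $e(n,a,b)\in P$ for all $b\leq k$. Accept if they are found.

If we accept, take an index $b\leq k$ of $x$. Then $e(n,a,b)$ is an index of $x$ lying in $P$, so $x\in A$. Conversely, let $a$ be an index of $x\in A$. The set $\{n:\forall b\leq k,\ e(n,a,b)\in P\}$ is $Z$-c.e.\ and contains the complement of $\emptyset'$, which is not $Z$-c.e. It therefore contains some $n\in\emptyset'$, and the search succeeds. So $A$ is K-semidecidable relative to $Z$. The reverse implication always holds.

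The case $Z\geq_T\emptyset'$ is treated in \cite[Remark 5.1 and Proposition 5.2]{HR14}. For such $Z$, the closed point of Sierpi\'nski space forms a set that is Markov-semidecidable but not K-semidecidable relative to $Z$, whereas the two relativized notions coincide on Cantor space.
\end{proof}

\subsection{Functions to the open subsets of Baire space}

An element of $\OB$ is named by any enumeration of cylinders whose union it is. If $\Phi:\cantor_c\to\OB$ is Markov-computable, then by Theorem \ref{thm_oracle} each set $\{x:f\in\Phi(x)\}$ is K-semidecidable relative to $f$. We show that this cannot be done uniformly in $f$. The idea of letting $f(e)$ predict the behaviour of program $e$ comes from \cite[Theorem 5.1]{HR14}. Enumerating $\BB$ slowly, so that a point can later be withheld, is also used in \cite{Hoy17}.

\begin{theorem}\label{thm_OB}
There is a Markov-computable function $\Phi:\cantor_c\to\OB$ that is not K-computable.
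\end{theorem}
\begin{proof}
Let $M_c$ be the $c$-th machine that enumerates cylinders from an input $(k,x)$. At stage $s$, unless cone $c$ has already acted, examine the first $s$ pairs $(u,w)$, where $u\in\N^*$ and $w$ is a binary string extending $1^c0$. Look for a pair such that:
\begin{enumerate}
\item[(i)] on input $(k_c,z_c)$, $M_c$ enumerates $[u]$ within $s$ steps, having read only a common prefix of $z_c$ and $w$;
\item[(ii)] for each $e<|u|$, either $|\sigma_e[s]|\leq u(e)$ or $\sigma_e[s]$ is incompatible with $w$.
\end{enumerate}
If there is one, the cone \emph{acts} with the first such pair. It selects $y_c=w0^\omega$, and defines $f_c\in\BB$ to be $u$ followed by $s,s,s,\dots$. Put $\Phi(x)=\BB\setminus\{f_c\}$ if cone $c$ acts and $x\in[w]$. Put $\Phi(x)=\BB$ for all other $x$ in the cones, and $\Phi(1^\omega)=\emptyset$.

\medskip\noindent\emph{$\Phi$ is Markov-computable.} Given $e$, do nothing until $e$ is in some cone $c$. At each later stage $s$ before the cone acts, enumerate the open set $\{f:f(e)<|\sigma_e[s]|\}$. Once it has acted, wait until the string of $e$ extends $w$ or is incompatible with $w$. Then enumerate $\BB\setminus\{f_c\}$ in the first case and $\BB$ in the second.

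Let $e$ print a sequence $x$ in cone $c$. If the cone never acts, or if $x\notin[w]$, we enumerate $\BB$, as required. Suppose that it acts at stage $s$ and that $x\in[w]$. Then $f_c(e)\geq|\sigma_e[s]|$: this follows from (ii) if $e<|u|$, and from $f_c(e)=s$ otherwise. So $f_c$ was not covered before stage $s$, and we enumerate exactly $\BB\setminus\{f_c\}$.

\medskip\noindent\emph{$\Phi$ is not K-computable.} Suppose that $M_c$ computes it. If cone $c$ acts, then by (i) $M_c$ enumerates $[u]$ on the K-name $(k_c,y_c)$, although $f_c\in[u]\setminus\Phi(y_c)$. So the cone never acts. Let $f(e)$ be the length of the whole output of $e$ if that output is finite, and $0$ otherwise. Since $\Phi(z_c)=\BB$, the machine enumerates on $(k_c,z_c)$ some $[u]$ with $u\preceq f$, having read at most $z_c\res{n}$ for some $n>c$. Choose $w\succeq z_c\res{n}$ that is not a prefix of any of the finitely many infinite sequences printed by programs $e<|u|$. Then $(u,w)$ satisfies (i) and (ii) at all large stages. So the cone acts, a contradiction.
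\end{proof}

Theorems \ref{thm_oracle} and \ref{thm_OB} together give Theorem C.

\section{Future work}\label{sec_future}

\begin{itemize}
\item Additivity is sufficient for the equivalence at level $L$, and by Theorem \ref{thm_notation} it cannot simply be dropped. Find a necessary and sufficient condition on an individual notation.
\item Theorem \ref{thm_main} allows a single transfinite counter. Does the equivalence hold throughout the transfinite effective Wadge hierarchy of sets \cite{Sel19}, for suitably canonical descriptions of its levels?
\item Characterize the represented spaces $Y$ for which every Markov-computable function from Cantor space to $Y$ is K-computable.
\end{itemize}

\end{document}
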